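\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Small Deviations of Polynomials in Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $f$ be a nonconstant function of degree $d$ in independent random variables, each of which takes every one of its values with probability at least $\lambda$. For every $\lambda$, we determine the exponential rate of the smallest possible value of
\[ \Pr[f > \E[f]]. \]
For random signs this value is $e^{-d+o(d)}$, whereas the classical lower bound is $e^{-2d}/4$. For $\lambda \leq 1/3$ it lies between $\lambda^d/7$ and $\lambda^d$. The proof rests on a comparison of $\|f\|_q$ with $\|f\|_1$ whose base is optimal for all $q$ and $\lambda$, and which holds in every normed space. For random signs and $q=2$ it reads $\|f\|_2 \leq 3^{d/2}\|f\|_1$. By duality, we also find how much of a product space must be removed before the rest supports no $k$-wise independent distribution.
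\end{abstract}

\section{Introduction}

\subsection{A Small Deviation Problem}
Let $X = (X_1, \ldots, X_n)$ have independent coordinates, and let $f = f(X)$ be real-valued. A small deviation inequality is a bound such as
\begin{equation}\label{problem}
\Pr[f > \E[f]] \geq \alpha > 0,
\end{equation}
in which $\alpha$ does not depend on $n$. Applied to $-f$, it also bounds $\Pr[f < \E[f]]$.

The best known inequality of this kind is Feige's \cite{feige}: a sum of independent nonnegative variables with means at most $1$ stays below its mean plus $1$ with probability at least $1/13$. Using four moments, He, Zhang, and Zhang \cite{hzz} raised the constant to $1/8$, and Garnett \cite{garnett} raised it to $7/50$. The conjectured value $1/e$ was recently proved by other means \cite{fu, nw}, building on \cite{vt}; see also \cite{ling}. This settles the question for sums. For polynomials of higher degree, moments are still the general tool, and the loss in the known bounds grows exponentially with the degree. Our aim is to remove that loss.

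Fix $0 < \lambda \leq 1/2$. Unless stated otherwise, $X_i$ ranges over a finite set $\Omega_i$ and takes each value with probability at least $\lambda$. We put $\Omega = \Omega_1 \times \cdots \times \Omega_n$. A function on $\Omega$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates. This includes all polynomials of degree $d$. The case $\lambda = 1/2$ is that of random signs.

Two examples limit the possible $\alpha$. If the $X_i$ are Bernoulli with mean $\lambda$ and $f = X_1 \cdots X_d$, then
\begin{equation}\label{and}
\Pr[f > \E[f]] = \Pr[f \geq \E[f]] = \lambda^d.
\end{equation}
On the other hand, a suitable polynomial in the sum of many random signs exceeds its mean with probability only $e^{-d+o(d)}$ (see Section \ref{examples}), which is far below $2^{-d}$. As in Feige's problem, an example with few variables competes with an example with many.

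The known lower bounds match neither example. For random signs, the fourth moment method gives an $\alpha$ of order $9^{-d}$; see \cite{agk, hlnz} for the method. Hypercontractivity gives $\alpha = e^{-2d}/4$, and $\alpha = (2\lambda/e^2)^d/4$ for general $\lambda$ \cite[Theorems 9.24 and 10.23]{odonnell}.

Behind the bound $e^{-2d}/4$ is an inequality $\|f\|_2 \leq B^d\|f\|_1$ with $B = e$, and finding the least valid $B$ is a known problem in its own right. Eskenazis and Ivanisvili \cite{ei} lowered $B$ to $2.69076$. The best bounds known to us, due to Ivanisvili and Xie \cite{ix}, place it between $\sqrt{3}$ and about $2.41$. For homogeneous polynomials, Ivanisvili and Tkocz \cite{it} obtained $B = \sqrt{e}$, but their result does not cover polynomials of mixed degree.

\subsection{Our Results}
Write $u = \log\frac{1-\lambda}{\lambda}$, and define
\[ c(\lambda) = \max\left\{ \log\frac{1}{\lambda}, \; \frac{u}{2(1-2\lambda)} \right\}. \]
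Expressions in $u$ are read as limits when $\lambda = 1/2$, so $c(1/2) = 1$. The first term is the larger one for $\lambda$ below approximately $0.358$, and the second above that point. Our main result is

\begin{theorem}\label{main}
Let $f$ be a nonconstant real function of degree at most $d$. Then
\[ \Pr[f > \E[f]] \geq \exp\left(-c(\lambda)\, d - \tfrac{3}{2} d^{1/3}\right). \]
If $\lambda \leq 1/3$, then moreover
\[ \Pr[f > \E[f]] \geq \frac{\lambda^d}{7}. \]
\end{theorem}

By (\ref{and}), the second bound is within a factor of $7$ of the truth, uniformly in $d$, $n$ and $\lambda$.

In Section \ref{setup} we derive Theorem \ref{main} from a moment inequality. For $0 < \eta < 1$, let
\[ S(\lambda,\eta) = \left(\frac{\sinh\big((1+\eta)u/2\big)}{\sinh\big((1-\eta)u/2\big)}\right)^{1/2}, \qquad C(\lambda,\eta) = \max\left\{\lambda^{-\eta}, \, S(\lambda,\eta)\right\}. \]
For $f$ with values in a normed space, we write $\|f\|_p = \E[\|f(X)\|^p]^{1/p}$. In Section \ref{proof} we prove

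\begin{theorem}\label{moments}
Let $f$ have degree at most $d$ and take values in any normed space. For $1 \leq p < q < \infty$,
\[ \|f\|_q \leq C(\lambda, 1 - p/q)^d \, \|f\|_p. \]
In particular, for random signs,
\begin{equation}\label{signs}
\|f\|_q \leq \left(\frac{2q}{p} - 1\right)^{d/2} \|f\|_p.
\end{equation}
\end{theorem}

For real $f$ and $p = 2$, inequality (\ref{signs}) is Bonami's \cite{bonami}. For $p = 1$ and $q = 2$, it shows that the least valid $B$ above is exactly $\sqrt{3}$. Even this value would give only $\alpha = 3^{-d}/4$ in (\ref{problem}), so we will need $q$ close to $1$. In Section \ref{examples} we show that both theorems have the right rate for every $\lambda$.

\begin{theorem}\label{sharp}
Let the $X_i$ be Bernoulli with mean $\lambda$, with $n$ unrestricted.
\begin{enumerate}
\item[(a)] There are real functions $f_d$ of degree at most $d$ such that
\[ \Pr[f_d \geq \E[f_d]] \leq \exp\big(-c(\lambda)\,d + o(d)\big) \quad \text{as } d \to \infty. \]
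\item[(b)] Let $q > 1$ and $A, B > 0$. If $\|f\|_q \leq A B^d \|f\|_1$ for all $d$ and all real $f$ of degree at most $d$, then $B \geq C(\lambda, 1-1/q)$.
\end{enumerate}
\end{theorem}

The bound for random signs carries over to unbounded variables. Part (a) below needs no moment assumptions.

\begin{corollary}\label{symmetric}
Let $f$ be a real polynomial of degree at most $d$, and let $\alpha = \exp(-d - \frac{3}{2}d^{1/3})$.
\begin{enumerate}
\item[(a)] If $f$ is multilinear and $Z_1, \ldots, Z_n$ are independent symmetric random variables, then $\Pr[f(Z) \geq f(0)] \geq \alpha$.
\item[(b)] If $Z$ is a standard Gaussian vector, then $f(Z)$ satisfies (\ref{signs}). If $f$ is nonconstant, then $\Pr[f(Z) > \E[f(Z)]] \geq \alpha$.
\end{enumerate}
\end{corollary}

Finally, we turn to limited independence, which is the second subject of \cite{garnett}. Call a random vector $Y$ a \emph{$k$-wise copy} of $X$ if any $k$ coordinates of $Y$ have the same joint law as those of $X$. Which events can a $k$-wise copy avoid altogether? Austrin and H{\aa}stad \cite{ah} showed that it can avoid any event whose probability is below some exponential function of $k$. We obtain the optimal exponent.

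\begin{theorem}\label{kwise}
Let $k \geq 1$ and $M \subseteq \Omega$. Suppose that
\[ \Pr[X \in M] < \exp\left(-c(\lambda)\,k - \tfrac32 k^{1/3}\right), \]
or that $\lambda \leq 1/3$ and $\Pr[X \in M] < \lambda^k/7$. Then some $k$-wise copy of $X$ never lies in $M$. The constant $c(\lambda)$ cannot be lowered.
\end{theorem}

Thus, for uniform variables on $m \geq 3$ letters, the smallest unavoidable event has probability between $m^{-k}/7$ and $m^{-k}$. For bits, the answer is $e^{-k+o(k)}$.

\section{Setup}\label{setup}

\subsection{A Moment Problem}
Let $f$ be real and not identically zero, with $\E[f] = 0$. Half of $\E[|f|]$ comes from the event $\{f > 0\}$. For $q > 1$ and $\eta = 1 - 1/q$, H\"older's inequality therefore gives
\[ \tfrac12 \|f\|_1 = \E[f \, {\bf 1}_{\{f > 0\}}] \leq \|f\|_q \Pr[f > 0]^{\eta}. \]
If $\|f\|_q \leq C^d \|f\|_1$, we conclude that
\begin{equation}\label{holder}
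\Pr[f > 0] \geq 2^{-1/\eta} \, C^{-d/\eta}.
\end{equation}
It remains to estimate $\eta^{-1}\log C(\lambda,\eta)$ and to choose $\eta$.

\subsection{$S(\lambda,\eta)$}
The quantity $S$ is the optimal hypercontractive constant of a single variable. The next theorem is due to Bonami \cite{bonami} for $\lambda = 1/2$, to Lata{\l}a and Oleszkiewicz for two-point spaces (see \cite{olesz}), and to Wolff \cite{wolff} in general. It also appears as \cite[Theorem 10.18]{odonnell}.

\begin{theorem}\label{hyper}
Let $Q > 1$, $\eta = 1 - 1/Q$, and $0 < \rho \leq 1/S(\lambda,\eta)$. On a finite probability space whose atoms have mass at least $\lambda$, every real function $g$ satisfies
\begin{equation}\label{hc}
\|g\|_{2Q}^2 \leq \E[g]^2 + \rho^{-2}\Var[g].
\end{equation}
On the two-point space with masses $\lambda$ and $1-\lambda$, this fails for every larger $\rho$.
\end{theorem}

The sources take $\lambda$ to be the smallest mass. A lower bound on the masses suffices, because $S$ increases with $u$. For small $\eta$ we have the following estimate.

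\begin{lemma}\label{estimate}
For $0 < \eta < 1$,
\[ \frac{\log S(\lambda,\eta)}{\eta} \leq \frac{u}{2(1-2\lambda)} + \frac{\eta^2}{3(1-\eta^2)}. \]
\end{lemma}
\begin{proof}
Let $\psi(t) = \frac{u}{2}\coth\frac{(1+t)u}{2}$. Then $\log S = \frac12\int_{-\eta}^{\eta}\psi(t)\,dt$. Since $\tanh(u/2) = 1-2\lambda$, we have $\psi(0) = \frac{u}{2(1-2\lambda)}$.

The function $\coth x - 1/x$ is concave for $x > 0$, by the elementary inequality $x^3\cosh x \leq \sinh^3 x$. Hence $\psi(t) - \frac{1}{1+t}$ is concave on $(-1,1)$, and Jensen's inequality gives
\[ \log S - \artanh \eta \leq \eta\,(\psi(0) - 1). \]
To finish, note that $\artanh\eta - \eta = \frac{\eta^3}{3} + \frac{\eta^5}{5} + \cdots \leq \frac{\eta^3}{3(1-\eta^2)}$.
\end{proof}

When $\lambda = 1/2$, we have $\log S = \artanh\eta \geq \eta\log 2$. So $C = S = \big(\frac{1+\eta}{1-\eta}\big)^{1/2}$, and (\ref{signs}) is indeed a special case of Theorem \ref{moments}.

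\subsection{Proof of Theorem \ref{main}}
We assume Theorem \ref{moments} for now.

\begin{proof}
Subtract the mean from $f$. By (\ref{holder}) and Lemma \ref{estimate},
\[ -\log\Pr[f > 0] \leq c(\lambda)\,d + \frac{\eta^2 d}{3(1-\eta^2)} + \frac{\log 2}{\eta}. \]
Take $\eta = \frac12 d^{-1/3}$. The last two terms total at most $(\frac19 + 2\log 2)\,d^{1/3} < \frac32 d^{1/3}$, which proves the first bound.

Now let $\lambda \leq 1/3$, so that $u \geq \log 2$. We have
\[ \log\frac1\lambda - \frac{u}{2(1-2\lambda)} = \log\left(2\cosh\frac u2\right) - \frac{u}{e^u-1}. \]
The right side increases with $u$, and at $u = \log 2$ it equals $\frac12\log\frac98 > \frac{3}{55}$. For $\eta = 3/8$, the last term in Lemma \ref{estimate} is $\frac{3}{55}$. Hence $C(\lambda, 3/8) = \lambda^{-3/8}$, and (\ref{holder}) gives
\[ \Pr[f > 0] \geq 2^{-8/3}\lambda^d > \frac{\lambda^d}{7}. \qedhere \]
\end{proof}

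\begin{proof}[Proof of Corollary \ref{symmetric}]
For (a), write $Z_i = \varepsilon_i|Z_i|$ with independent random signs $\varepsilon_i$, and condition on the $|Z_i|$. Then $f(Z)$ is a polynomial in the signs with mean $f(0)$. Either it is constant or Theorem \ref{main} applies.

For (b), replace each Gaussian coordinate by a normalized sum of $m$ random signs. This does not raise the degree, and all moments of $|f|$ converge as $m \to \infty$. So (\ref{signs}) passes to the limit, and the proof of Theorem \ref{main} applies unchanged.
\end{proof}

\section{Proof of the Moment Inequality}\label{proof}
The class of functions of degree $d$ is badly suited to induction on $n$: fixing a coordinate keeps the degree at $d$, while taking a difference lowers it. We therefore work with analytic functions of an extra variable $\zeta$, whose order of vanishing records the degree. The induction step then becomes a Schwarz lemma.

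Complex analysis was used for moment comparison in \cite{it, ei}, where it is applied to the noise operator. Our coordinate-by-coordinate scheme was suggested by quantum query complexity, namely by oracle identification \cite{kothari} and by the work of Belovs and Yolcu on the adversary bound \cite{belovs, by}. No result from those papers is needed. The proofs of the three lemmas below are deferred to Section \ref{lemmaproofs}.

\subsection{Lemmas}
Fix $1 \leq p < q < \infty$, and set
\[ Q = q/p, \qquad \eta = 1 - 1/Q, \qquad \rho = 1/C(\lambda,\eta) \in (0,1). \]
Since $\Omega$ is finite, we may assume that $f$ takes values in a finite-dimensional real normed space $V$. We give its complexification the norm
\[ \|x + iy\| = \max_\theta \|x\cos\theta + y\sin\theta\|. \]
This is a complex norm which extends the norm of $V$ and is invariant under conjugation.

A \emph{multiplier} is a bounded analytic scalar function on the open unit disc with real Taylor coefficients. We use two standard facts \cite{duren}.
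\begin{itemize}
\item A bounded analytic function on the disc, with values in a finite-dimensional space, has boundary values almost everywhere and is their Poisson integral. In particular, its norm inside the disc is at most the essential supremum of its norm on the circle.
\item Let $W$ be a measurable function on the circle, bounded between two positive constants, with $W(\bar\zeta) = W(\zeta)$. The \emph{outer function} of $W$ is
\[ O(\zeta) = \exp\left(\frac{1}{2\pi}\int_0^{2\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\log W(e^{i\theta})\,d\theta\right). \]
For every real $s$, the power $O^s$ is a multiplier. It is positive on $(-1,1)$, and $|O^s| = W^s$ almost everywhere on the circle.
\end{itemize}

Call a power series
\[ F(\zeta) = \sum_{j \geq 0}\zeta^j f_j, \qquad f_j : \Omega \to V, \]
\emph{graded} if each $f_j$ has degree at most $j$, and the series converges to a bounded function on the open unit disc. Let $\G_n$ be the set of graded series in $n$ coordinates, and put
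\[ \|F\|_* = \sup_{|\zeta|<1}\|F(\zeta)\|_p. \]
Two properties will be used repeatedly.
\begin{enumerate}
\item[(i)] $\G_n$ is closed under sums and under products with multipliers. If the multiplier vanishes at $0$, the product lies in $\zeta\G_n$.
\item[(ii)] For $\omega \in \Omega_n$, let $F_\omega$ be obtained from $F \in \G_n$ by fixing the last coordinate to $\omega$. Then
\[ F_\omega \in \G_{n-1} \quad\text{and}\quad F_\omega - F_{\omega'} \in \zeta\G_{n-1}. \]
\end{enumerate}
Property (i) follows by multiplying out the series. For (ii), note that $f_0$ is constant. For $j \geq 1$, the terms of $f_j$ that do not involve the last coordinate cancel in the difference, and every other term loses one variable.

We will prove by induction on $n$ that
\begin{equation}\label{claim}
\|F(\rho)\|_q \leq \|F\|_* \qquad \text{for all } F \in \G_n.
\end{equation}
The first lemma shows that this statement improves itself, in the manner of the Schwarz--Pick lemma.

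\begin{lemma}\label{pick}
Suppose that (\ref{claim}) holds for $\G_{n-1}$. Let $A, B \in \G_{n-1}$ satisfy $\|A\|_*, \|B\|_* \leq 1$, and suppose that $A - tB \in \zeta\G_{n-1}$ for some $0 < t \leq 1$. Then
\[ \|A(\rho)\|_q \leq \frac{t+\rho}{1+t\rho}. \]
\end{lemma}

The second lemma is a scalar version of (\ref{claim}) in one coordinate, with exponents $1$ and $Q$. It is the only place where the value of $\rho$ matters.

\begin{lemma}\label{onevar}
Let $\omega$ range over a finite probability space whose atoms have mass at least $\lambda$. Let $\varphi_\omega$ be multipliers with $\varphi_\omega(\rho) \geq 0$ and with a common value $\varphi_\omega(0) = a > 0$. If $\E_\omega[|\varphi_\omega(\zeta)|] \leq 1$ for almost every $\zeta$ on the circle, then
\[ \E_\omega[\varphi_\omega(\rho)^Q] \leq 1. \]
\end{lemma}

The third lets us pass from $p = 1$ to general $p$.

\begin{lemma}\label{power}
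For $0 < t \leq 1$,
\[ \left(\frac{t+\rho}{1+t\rho}\right)^p \leq \frac{t^p+\rho}{1+t^p\rho}. \]
\end{lemma}

\subsection{Proof of Theorem \ref{moments}}
If $f$ has degree at most $d$, then $F(\zeta) = \zeta^d f$ is graded. It has $\|F\|_* = \|f\|_p$ and $\|F(\rho)\|_q = \rho^d\|f\|_q$. Theorem \ref{moments} is therefore a special case of the following.

\begin{theorem}
For every $n \geq 0$ and every $F \in \G_n$, we have $\|F(\rho)\|_q \leq \|F\|_*$.
\end{theorem}
\begin{proof}
For $n = 0$ the norms $\|\cdot\|_p$ and $\|\cdot\|_q$ coincide, and there is nothing to prove. Let $n \geq 1$, assume the result for $n-1$, and suppose that $\|F\|_* \leq 1$. Below, $\E_\omega$ is the average over the law of $X_n$.

Fix $\varepsilon > 0$. On the unit circle, define
\[ W_\omega(\zeta) = \big(\|F_\omega(\zeta)\|_p^p + \varepsilon\big)^{1/p}. \]
Then, almost everywhere,
\begin{equation}\label{budget}
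\E_\omega[W_\omega(\zeta)^p] = \|F(\zeta)\|_p^p + \varepsilon \leq 1 + \varepsilon.
\end{equation}
The coefficients of $F$ take values in the real space $V$, so $W_\omega(\bar\zeta) = W_\omega(\zeta)$. Let $O_\omega$ be the outer function of $W_\omega$, and put
\[ A_\omega = F_\omega/O_\omega. \]
Then $A_\omega \in \G_{n-1}$ and $\|A_\omega\|_* \leq 1$.

Choose $\sigma \in \Omega_n$ to minimize $O_\sigma(0)$, and let
\[ t_\omega = \frac{O_\sigma(0)}{O_\omega(0)} \in (0,1]. \]
By (i) and (ii),
\[ A_\omega - t_\omega A_\sigma = \frac{F_\omega - F_\sigma}{O_\omega} + \left(\frac{O_\sigma}{O_\omega} - t_\omega\right)A_\sigma \; \in \; \zeta\G_{n-1}. \]
We may therefore apply Lemma \ref{pick}, followed by Lemma \ref{power}, to get
\begin{equation}\label{section}
\|F_\omega(\rho)\|_q^p \leq O_\omega(\rho)^p\left(\frac{t_\omega+\rho}{1+t_\omega\rho}\right)^p \leq \varphi_\omega(\rho),
\end{equation}
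where
\[ \varphi_\omega(\zeta) = O_\omega(\zeta)^p \, \frac{t_\omega^p + \zeta}{1 + t_\omega^p\zeta}. \]

The fraction in this definition has modulus $1$ on the circle, and it is the constant $1$ when $t_\omega = 1$. So $\varphi_\omega$ is a multiplier with $|\varphi_\omega| = W_\omega^p$ on the circle. Moreover, $\varphi_\omega(0) = O_\sigma(0)^p$ for every $\omega$. By (\ref{budget}), Lemma \ref{onevar} applies to the functions $\varphi_\omega/(1+\varepsilon)$. Together with (\ref{section}), it gives
\[ \|F(\rho)\|_q^q = \E_\omega\big[\|F_\omega(\rho)\|_q^q\big] \leq \E_\omega[\varphi_\omega(\rho)^Q] \leq (1+\varepsilon)^Q. \]
Letting $\varepsilon \to 0$ completes the induction.
\end{proof}

Taking $p = 1$ in Theorem \ref{moments} and differentiating at $q = 1$ gives an entropy inequality. If $f$ is real of degree at most $d$ and $\E[|f|] = 1$, then
\[ \E\big[|f|\log|f|\big] \leq c(\lambda)\,d. \]

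Two questions remain open. We have not determined the true size of the lower-order term in Theorem \ref{main} when $\lambda > 1/3$. We also claim that the base in Theorem \ref{moments} is optimal only for $p = 1$, which is the case relevant to small deviations.

\subsection{Proofs of Lemmas}\label{lemmaproofs}

\subsubsection{Proof of Lemma \ref{pick}}
\begin{proof}
Define
\[ H(\zeta) = \frac{\rho(1+t\zeta)^2A(\zeta) - t(\rho-\zeta)(1-\rho\zeta)B(\zeta)}{\zeta\,(t+\rho)(1+t\rho)}. \]
By (i), the numerator differs from $\rho(A - tB)$ by an element of $\zeta\G_{n-1}$. Hence $H \in \G_{n-1}$.

On the circle we have $|\rho-\zeta| = |1-\rho\zeta|$, and
\[ \rho|1+t\zeta|^2 + t|1-\rho\zeta|^2 = \rho(1+t^2) + t(1+\rho^2) = (t+\rho)(1+t\rho). \]
The triangle inequality now gives $\|H\|_* \leq 1$, so $\|H(\rho)\|_q \leq 1$ by hypothesis. The term involving $B$ vanishes at $\zeta = \rho$, which leaves
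\[ H(\rho) = \frac{1+t\rho}{t+\rho}\,A(\rho). \qedhere \]
\end{proof}

\subsubsection{Proof of Lemma \ref{onevar}}
\begin{proof}
The plan is to bound $\varphi_\omega(\rho)$ by a square plus a remainder. These two parts account for the two terms in the definition of $C(\lambda,\eta)$.

Let $P$ be the Poisson measure of the point $\rho$, which is a probability measure on the circle. Fix $\omega$ for the moment, and write
\[ \varphi = \varphi_\omega, \qquad v = \varphi(\rho), \qquad m = \int|\varphi|\,dP. \]
For $\beta \in [-1,1]$, let
\[ h(\zeta) = \frac{\zeta+\beta}{\zeta(1+\beta\zeta)}, \]
so that $h(\zeta) = \pm 1/\zeta$ when $\beta = \pm1$. We have $|h| = 1$ on the circle, and $\varphi h - \beta a/\zeta$ is bounded and analytic in the disc. Also, $\int\zeta^{-1}dP = \int\bar\zeta\,dP = \rho$. Therefore
\begin{equation}\label{test}
m \geq \int\varphi h\,dP = v\,h(\rho) - \beta a(\rho^{-1}-\rho).
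\end{equation}

Let $g$ be the point of the interval $[(1-\rho)\sqrt a,\,(1+\rho)\sqrt a\,]$ nearest to $\sqrt v$. Choose $\beta$ so that $g = (1+\beta\rho)\sqrt a$, and put $s = |v-g^2|/\rho$. A direct computation gives
\begin{align*}
g^2h(\rho) - \beta a(\rho^{-1}-\rho) &= a(1+2\beta\rho+\beta^2) \\
&= g^2 + (\rho^{-2}-1)(g-\sqrt a)^2.
\end{align*}
We also have $(v-g^2)h(\rho) = s$. This is clear if $v = g^2$. If $v > g^2$, then $\beta = 1$ and $h(\rho) = 1/\rho$. If $v < g^2$, then $\beta = -1$ and $h(\rho) = -1/\rho$. Substituting into (\ref{test}), we obtain
\begin{equation}\label{split}
m \geq g^2 + (\rho^{-2}-1)(g-\sqrt a)^2 + s, \qquad v \leq g^2 + \rho s.
\end{equation}

Now regard $m$, $v$, $g$ and $s$ as functions of $\omega$. By hypothesis, $\E[m] \leq 1$. Since $a$ does not depend on $\omega$, we have $\E[(g-\sqrt a)^2] \geq \Var[g]$. Averaging the first inequality of (\ref{split}) thus gives
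\[ 1 \geq \E[g]^2 + \rho^{-2}\Var[g] + \E[s]. \]

We bound the two parts of $v$ separately. Since $\rho \leq 1/S(\lambda,\eta)$, Theorem \ref{hyper} gives
\[ \|g^2\|_Q = \|g\|_{2Q}^2 \leq \E[g]^2 + \rho^{-2}\Var[g]. \]
Every atom has mass at least $\lambda$, so $\|s\|_\infty \leq \E[s]/\lambda$. Since $\rho \leq \lambda^\eta$, it follows that
\[ \rho\|s\|_Q \leq \rho\,\|s\|_\infty^{\eta}\,\E[s]^{1-\eta} \leq \rho\lambda^{-\eta}\E[s] \leq \E[s]. \]
Adding these two bounds, $\|v\|_Q \leq \|g^2\|_Q + \rho\|s\|_Q \leq 1$.
\end{proof}

\subsubsection{Proof of Lemma \ref{power}}
\begin{proof}
For $x \geq 0$, let $\gamma(x) = \log\frac{e^{-x}+\rho}{1+\rho e^{-x}}$. Then $\gamma(0) = 0$, and
\[ \gamma'(x) = -\frac{1-\rho^2}{1+\rho^2+2\rho\cosh x} \]
is increasing. So $\gamma$ is convex, and $p\,\gamma(x) \leq \gamma(px)$ because $p \geq 1$. Take $x = -\log t$.
\end{proof}

\section{Extremal Examples and $k$-wise Independence}\label{examples}

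\subsection{Setup}
In the next two subsections, the $X_i$ are Bernoulli with mean $\lambda$, and $N = X_1 + \cdots + X_n$. We use the standard device of cutting a tensor power into its homogeneous parts; compare \cite{ks}.

For a real function $g$ on $\{0,1\}$, let $G = \prod_{i=1}^n g(X_i)$. Write each factor as $\E[g] + (g(X_i) - \E[g])$ and expand the product. Let $G_j$ be the sum of the terms that have exactly $j$ centered factors. The functions $G_0, \ldots, G_n$ are orthogonal, $G_j$ has degree at most $j$, and
\begin{equation}\label{levels}
\|G_j\|_2^2 = \binom nj \Var[g]^j\,\E[g]^{2(n-j)}.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}(a)}
\begin{proof}
Example (\ref{and}) attains the rate $\log(1/\lambda)$, so it suffices to attain the rate $\frac{u}{2(1-2\lambda)}$. Fix $b \in (\lambda,1)$ and $\varepsilon > 0$, and set
\[ g(1) = \sqrt{\frac b\lambda}, \qquad g(0) = \sqrt{\frac{1-b}{1-\lambda}}. \]
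Then $\E[g^2] = 1$, $\E[G^2N] = bn$, and
\[ \delta := \Var[g] = \left(\sqrt{b(1-\lambda)} - \sqrt{\lambda(1-b)}\right)^2. \]

Given a large $d$, take
\[ n = \left\lfloor\frac{d-1}{2(\delta+\varepsilon)}\right\rfloor, \qquad \tilde G = \sum_{j \leq (\delta+\varepsilon)n}G_j. \]
By (\ref{levels}),
\[ \|G - \tilde G\|_2^2 = \Pr[\Bin(n,\delta) > (\delta+\varepsilon)n] \longrightarrow 0. \]
Hence the positive function $w = \tilde G^2 + 1/n$ satisfies $\|w - G^2\|_1 \to 0$. Let $\tau = \E[wN]/\E[w]$. Since $0 \leq N \leq n$, we have $\tau/n \to b$.

The function $f = w\cdot(N-\tau)$ has mean $0$ and degree at most $d$. It is nonnegative exactly when $N \geq \tau$. By Chernoff's bound,
\[ \Pr[f \geq 0] \leq e^{-n(D-o(1))}, \qquad D = b\log\frac b\lambda + (1-b)\log\frac{1-b}{1-\lambda}. \]
This attains the rate $D/(2(\delta+\varepsilon))$, where $\varepsilon$ is arbitrarily small.

If $\lambda < 1/2$, choose $b = 1-\lambda$. Then $D = (1-2\lambda)u$ and $\delta = (1-2\lambda)^2$, so $D/(2\delta)$ is the required rate. If $\lambda = 1/2$, choose $b = 1/2 + x$ and let $x \to 0$. Then $D \sim 2x^2$ and $\delta \sim x^2$, so $D/(2\delta) \to 1$.
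\end{proof}

\subsection{Proof of Theorem \ref{sharp}(b)}
\begin{proof}
Let $\eta = 1 - 1/q$. For $f = X_1\cdots X_d$ we have $\|f\|_q/\|f\|_1 = \lambda^{-\eta d}$, so $B \geq \lambda^{-\eta}$.

Next, take any real $g$ on $\{0,1\}$ and apply the hypothesis to $G_j^2$, which has degree at most $2j$. This gives $\|G_j\|_{2q} \leq \sqrt A\,B^j\|G_j\|_2$. Therefore
\[ \left\|\E[g] + \frac{g-\E[g]}{B}\right\|_{2q}^n = \bigg\|\sum_{j=0}^n B^{-j}G_j\bigg\|_{2q} \leq \sqrt A\,(n+1)\,\|g\|_2^n. \]
Take $n$th roots and let $n \to \infty$. As $g$ is arbitrary, the result is equivalent to (\ref{hc}) with $Q = q$ and $\rho = 1/B$. The last assertion of Theorem \ref{hyper} then shows that $B \geq S(\lambda,\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{kwise}}
\begin{proof}
For $x \in \Omega$, let $\Phi(x)$ be the vector of indicators of all events that prescribe the values of at most $k$ coordinates. A $k$-wise copy of $X$ avoiding $M$ exists if and only if $\E[\Phi(X)]$ lies in the convex hull of $\Phi(\Omega\setminus M)$.

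Suppose that it does not. A separating hyperplane gives a function $f$ of degree at most $k$ with $\E[f] = 0$ and $f < 0$ on $\Omega\setminus M$. This set is nonempty, so $f$ is nonconstant. But then
\[ \Pr[f > \E[f]] \leq \Pr[X \in M], \]
which contradicts Theorem \ref{main}.

For optimality, take $f_k$ from Theorem \ref{sharp}(a), and let $M = \{f_k \geq \E[f_k]\}$. Every $k$-wise copy $Y$ has $\E[f_k(Y)] = \E[f_k(X)]$. So $Y$ lies in $M$ with positive probability, although $\Pr[X \in M] \leq \exp(-c(\lambda)k + o(k))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agk} N. Alon, G. Gutin, and M. Krivelevich, Algorithms with large domination ratio, \emph{J. Algorithms} 50 (2004), 118--131.

\bibitem{ah} P. Austrin and J. H{\aa}stad, Randomly supported independence and resistance, \emph{SIAM J. Comput.} 40 (2011), 1--27.

\bibitem{belovs} A. Belovs, A direct reduction from the polynomial to the adversary method, \emph{Proc. TQC}, 2024.

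\bibitem{by} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, preprint, 2023.

\bibitem{bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{duren} P. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{ei} A. Eskenazis and P. Ivanisvili, Polynomial inequalities on the Hamming cube, \emph{Probab. Theory Related Fields} 178 (2020), 235--287.

\bibitem{feige} U. Feige, On sums of independent random variables with unbounded variance and estimating the average degree in a graph, \emph{SIAM J. Comput.} 35 (2006), 964--984.

\bibitem{fu} W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang, and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{garnett} B. Garnett, Small deviations of sums of independent random variables, \emph{J. Combin. Theory Ser. A} 169 (2020), 105119.

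\bibitem{hlnz} S. He, Z.-Q. Luo, J. Nie, and S. Zhang, Semidefinite relaxation bounds for indefinite homogeneous quadratic optimization, \emph{SIAM J. Optim.} 19 (2008), 503--523.

\bibitem{hzz} S. He, J. Zhang, and S. Zhang, Bounding probability of small deviation: a fourth moment approach, \emph{Math. Oper. Res.} 35 (2010), 208--232.

\bibitem{it} P. Ivanisvili and T. Tkocz, Comparison of moments of Rademacher chaoses, \emph{Ark. Mat.} 57 (2019), 121--128.

\bibitem{ix} P. Ivanisvili and X. Xie, Grokability in five inequalities, preprint, 2026.

\bibitem{ks} N. Kirshner and A. Samorodnitsky, A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres, ECCC Report TR19-130, 2019.

\bibitem{kothari} R. Kothari, An optimal quantum algorithm for the oracle identification problem, \emph{Proc. STACS}, 2014.

\bibitem{ling} Z. Ling, On Samuels' conjecture, arXiv:2608.18392.

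\bibitem{nw} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{olesz} K. Oleszkiewicz, On a nonsymmetric version of the Khinchine--Kahane inequality, in \emph{Stochastic Inequalities and Applications}, Progr. Probab. 56, Birkh\"auser, 2003, 157--168.

\bibitem{vt} Vlassis and Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.

\bibitem{wolff} P. Wolff, Hypercontractivity of simple random variables, \emph{Studia Math.} 180 (2007), 219--236.

\end{thebibliography}

\end{document}
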